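# Nicely generated ideals: the singular case and point-finite families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Brendle's conjecture that the meager and null ideals are not $(\kappa,\kappa)$-nicely generated for any singular $\kappa$. More generally, suppose that a set of reals is meager iff it is covered by fewer than $\kappa$ members of a given point-finite family. Then $\mathsf{add}(\mathcal M)=\mathsf{cof}(\mathcal M)=\kappa$, and the same holds for null sets. This consistently fails for point-countable families. We also study partitions which are only required to cover each small set by few pieces. Here measure and category behave differently.

*Mathematics subject classification.* 03E05, 03E17, 03E35, 28A05.

## Introduction

Cichoń asked whether the reals can be partitioned into $\omega_2$ meager sets in such a way that countably many pieces suffice to cover any given meager set [Mi 2, problem 15.2]. Brendle [Br] showed that they cannot. He called an ideal $(\kappa,\lambda)$-*nicely generated*, where $\kappa\le\lambda$, if its members are exactly the sets which meet fewer than $\kappa$ pieces of some partition into $\lambda$ nonempty pieces. For the meager ideal $\mathcal M$ and the null ideal $\mathcal N$ he proved that this forces $\kappa=\lambda$. He deduced that, for *regular* $\kappa$, these ideals are nicely generated just when their additivity and cofinality both equal $\kappa$ [Br, Theorems 5, 5\*, Corollary 6]. He left the singular case open and conjectured that it does not occur.

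In Section 1 we prove the conjecture. We obtain the characterization for all uncountable $\kappa$, with point-finite families in place of partitions (Theorem 5, Corollary 6). Section 2 shows that point-countability is not enough: Cichoń's question consistently has a positive answer if countably many partitions are allowed (Theorem 7). In Section 3 we no longer require unions of fewer than $\kappa$ pieces to be small. For category we determine exactly which $\kappa$ are then possible (Theorem 8), and we show that the corresponding statement for measure consistently fails (Theorem 11).

Two ideas come from [Br]: to test the family against sets obtained by fixing some coordinates of a real, and to make the covers of these sets disjoint outside a common root.

*Notational remarks.* Let $R=2^\omega$, with its usual measure $\mu$, and let $P=R^\omega$. Rearranging coordinates gives measure-preserving homeomorphisms between $R$, $R\times R$ and $P$, and we use them to move families of sets from one space to another. The letter $\mathcal I$ stands for either $\mathcal M$ or $\mathcal N$, and *small* means meager or null accordingly. In the case of category, "Fubini's theorem" means the Kuratowski–Ulam theorem. For $A\subseteq P$ and $s\in R^{<\omega}$ let $A_s=\{p\in P : s^\frown p\in A\}$. For $Y\subseteq R$ let $Y^*$ be the set of all finite modifications of members of $Y$, and put
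$$H(Y)=\{p\in P : \exists n\ (p(n)\in Y^*)\}.$$
If $Y$ is small, so are $Y^*$ and $H(Y)$. The cardinal $\kappa$ is always uncountable. See [BJ] for $\mathsf{add}$, $\mathsf{cov}$, $\mathsf{cof}$ and $\mathfrak d$, and [Ku] for Cohen and random forcing.

## 1. Point-finite families

**Definition 1.** Let $\mathcal X=\langle X_\gamma : \gamma<\lambda\rangle$ be a family of small sets, and write $X[\Delta]=\bigcup_{\gamma\in\Delta}X_\gamma$. We consider two conditions:

- (i)$_\kappa$ $\;X[\Delta]$ is small for all $\Delta\in[\lambda]^{<\kappa}$;
- (ii)$_\kappa$ every small set is contained in $X[\Delta]$ for some $\Delta\in[\lambda]^{<\kappa}$.

The family is *point-finite* (*point-countable*) if each point belongs to $X_\gamma$ for only finitely (countably) many $\gamma$. ∎

So $\mathcal I$ is $(\kappa,\lambda)$-nicely generated iff some partition into $\lambda$ nonempty small sets satisfies both conditions. Point-finiteness will be used only through the following observation.

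**Fact 2.** *Let $\mathcal X$ be a point-finite family on $P$. Suppose $H(Y_n)\subseteq X[D_n]$ for $n\in\omega$, and $D$ is such that the sets $D_n\setminus D$ are pairwise disjoint. Then*
$$\prod_n Y_n^*\subseteq X\Big[D\cap\bigcup_n D_n\Big].$$

*Proof.* A point of the product lies in every $H(Y_n)$. If it were outside the right-hand side, it would lie in $X[D_n\setminus D]$ for every $n$, and so in $X_\gamma$ for infinitely many $\gamma$. ∎

The next lemma allows us to avoid a small subset of $P$ while choosing one coordinate at a time.

**Lemma 3.** *Let $Z\subseteq P$ be small. There is a nonempty tree $T\subseteq R^{<\omega}$ such that:*

- (a) *for each $s\in T$, the set $T(s)=\{x : s^\frown x\in T\}$ has the property that $R\setminus T(s)^*$ is small;*
- (b) *no infinite branch of $T$ belongs to $Z$.*

*Proof.* Suppose first that $\mathcal I=\mathcal N$. Take a closed set $F$ of positive measure disjoint from $Z$. Let $T$ consist of those $s$ such that $F_t$ has positive measure for all $t\subseteq s$. By Fubini's theorem $T(s)$ is measurable and of positive measure for $s\in T$, so (a) follows from the zero-one law. A branch of $T$ lies in the closure of $F$, hence in $F$. This gives (b).

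Now let $\mathcal I=\mathcal M$, and cover $Z$ by closed nowhere dense sets $C_k$, $k\in\omega$. A *box* is a product of nonempty clopen subsets of $R$, almost all equal to $R$. We construct $T$ together with boxes $U_s$, $s\in T$, such that $U_s$ contains an extension of $s$ and every $(C_k)_s$ is nowhere dense. Start with $U_\emptyset=P$.

Let $s\in T$ have length $n$. Since $(U_s)_s$ is nonempty and open, some $p\in U_s\setminus C_n$ extends $s$. Choose a box $U$ with $p\in U\subseteq U_s\setminus C_n$. Let $T(s)$ be the set of those $x$ in the $n$-th factor of $U$ for which all $(C_k)_{s^\frown x}$ are nowhere dense. Put $U_{s^\frown x}=U$ for $x\in T(s)$.

By Fubini's theorem $T(s)$ is comeager in a nonempty open set, so (a) holds. If $p$ is a branch, the closed sets $U_{p\restriction n}$ decrease, and $U_{p\restriction n}$ contains an extension of $p\restriction n$. Hence $p$ belongs to all of them. As $U_{p\restriction(n+1)}$ is disjoint from $C_n$, we get (b). ∎

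**Lemma 4.** *Let $\rho$ be regular and uncountable, and let $\mathcal X$ be a point-finite family on $P$ satisfying* (i)$_\rho$. *Let $\mathcal A$ be a collection of subsets of $R$ such that for each $Y\in\mathcal A$ there is $D_Y\in[\lambda]^{<\rho}$ with $H(Y)\subseteq X[D_Y]$. Then there are small sets $Z_i$, $i<\rho$, such that each $Y\in\mathcal A$ is contained in all but fewer than $\rho$ of them.*

*Proof.* For $E\subseteq\lambda$ put
$$Z(E)=\bigcup\{Y\in\mathcal A : D_Y\cap E=\emptyset\}.$$
We claim that for every $D\in[\lambda]^{<\rho}$ there is $E\in[\lambda\setminus D]^{<\rho}$ such that $Z(E)$ is small.

Assume that $D$ is a counterexample, and let $T$ be the tree given by Lemma 3 for the small set $X[D]$. We choose $Y_n\in\mathcal A$ and $x_n\in Y_n^*$ recursively, so that $\langle x_0,\dots,x_n\rangle\in T$ and the sets $D_{Y_n}\setminus D$ are pairwise disjoint. At step $n$ let
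$$s=\langle x_0,\dots,x_{n-1}\rangle,\qquad E=\Big(\bigcup_{m<n}D_{Y_m}\Big)\setminus D.$$
Since $Z(E)$ is not small, it meets $T(s)^*$. Thus there is $Y_n\in\mathcal A$ which meets $T(s)^*$ and satisfies $D_{Y_n}\cap E=\emptyset$. Pick $x_n\in Y_n^*\cap T(s)$.

The sequence $\langle x_n : n\in\omega\rangle$ is a branch of $T$, so it lies outside $X[D]$. By Fact 2 it lies in $X[D]$. This contradiction proves the claim.

Using the claim and the regularity of $\rho$, construct pairwise disjoint sets $E_i\in[\lambda]^{<\rho}$, $i<\rho$, such that each $Z_i=Z(E_i)$ is small. For $Y\in\mathcal A$, the set $D_Y$ meets fewer than $\rho$ of the $E_i$. For every other $i$ we have $Y\subseteq Z_i$. ∎

We now come to the main result.

**Theorem 5.** *Let $\mathcal I$ be $\mathcal M$ or $\mathcal N$, and let $\kappa$ be any uncountable cardinal. If some point-finite family satisfies* (i)$_\kappa$ *and* (ii)$_\kappa$, *then $\kappa$ is regular and*
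$$\mathsf{add}(\mathcal I)=\mathsf{cof}(\mathcal I)=\kappa.$$

*Proof.* Regard the family as a family $\mathcal X$ on $P$.

Suppose first that $\kappa$ is regular. The two conditions then give $\mathsf{add}(\mathcal I)\ge\kappa$. By (ii)$_\kappa$, Lemma 4 applies with $\rho=\kappa$ and $\mathcal A=\mathcal I$, and it yields $\mathsf{cof}(\mathcal I)\le\kappa$. Since $\mathsf{add}(\mathcal I)\le\mathsf{cof}(\mathcal I)$, we are done.

It remains to rule out singular $\kappa$. Assume that $\mathrm{cf}(\kappa)<\kappa$. Every point lies in some $X_\gamma$, so by (i)$_\kappa$ all sets of size less than $\kappa$ are small. For $x\in R$ let $h(x)<\kappa$ be the least size of a set $\Delta$ with $H(\{x\})\subseteq X[\Delta]$.

The function $h$ is bounded below $\kappa$. Otherwise it would be unbounded on some $S\subseteq R$ of size $\mathrm{cf}(\kappa)$. But $S$ is small, so $H(S)\subseteq X[\Delta]$ for some $\Delta\in[\lambda]^{<\kappa}$, and then $h(x)\le|\Delta|$ for all $x\in S$.

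Choose a regular $\rho$ with $\mathrm{cf}(\kappa)<\rho<\kappa$ which is larger than all values of $h$. Apply Lemma 4 to the collection of all singletons. We obtain small sets $Z_i$, $i<\rho$, such that any $\rho$ of them cover $R$. Moving $\mathcal X$ back to $R$, choose $\Delta_i\in[\lambda]^{<\kappa}$ with $Z_i\subseteq X[\Delta_i]$.

As $\rho$ is regular and larger than $\mathrm{cf}(\kappa)$, there are $J\in[\rho]^\rho$ and $\theta<\kappa$ with $|\Delta_i|\le\theta$ for all $i\in J$. The set $\Delta=\bigcup_{i\in J}\Delta_i$ has size at most $\theta\cdot\rho<\kappa$. Yet $X[\Delta]\supseteq\bigcup_{i\in J}Z_i=R$, contradicting (i)$_\kappa$. ∎

**Corollary 6.** *Let $\omega_1\le\kappa\le\lambda$. Then $\mathcal I$ is $(\kappa,\lambda)$-nicely generated iff*
$$\kappa=\lambda=\mathsf{add}(\mathcal I)=\mathsf{cof}(\mathcal I).$$
*In particular, neither $\mathcal M$ nor $\mathcal N$ is $(\kappa,\kappa)$-nicely generated when $\kappa$ is singular.*

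*Proof.* If $\mathcal I$ is $(\kappa,\lambda)$-nicely generated, Theorem 5 gives $\mathsf{add}(\mathcal I)=\mathsf{cof}(\mathcal I)=\kappa$. Covering each member of a base of size $\kappa$ by fewer than $\kappa$ pieces, we see that $\kappa$ pieces cover $R$. Hence $\lambda=\kappa$.

Conversely, if $\mathsf{add}(\mathcal I)=\mathsf{cof}(\mathcal I)=\kappa$, there is a base $\langle B_i : i<\kappa\rangle$ with $B_i\supsetneq\bigcup_{j<i}B_j$ for all $i$. The differences $B_i\setminus\bigcup_{j<i}B_j$ form the required partition. ∎

## 2. Countably many partitions

Condition (i)$_{\omega_1}$ always holds. So if each small set can be covered by countably many pieces taken from finitely many fixed partitions into small sets, then $\mathsf{cof}(\mathcal I)=\omega_1$ by Theorem 5. We show that countably many partitions can do better.

The construction is modelled on the weak Freese–Nation property, which Fuchino, Koppelberg and Shelah established for $\mathcal P(\omega)$ in the Cohen model [FKS, Proposition 5.5]. We argue directly, in order to treat measure and category together.

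Let $r=\langle r_\alpha : \alpha<\omega_2\rangle$ be generic over a model $V$ for the Cohen algebra $\mathbb C_{\omega_2}$ if $\mathcal I=\mathcal M$, and for the measure algebra $\mathbb B_{\omega_2}$ if $\mathcal I=\mathcal N$. We use the following standard facts (see [Ku]). Here $S,B\in V$ are disjoint subsets of $\omega_2$, and $B$ is countable and nonempty.

- (F1) Every real of $V[r]$ has the form $g(r\restriction A)$, where $A\in V$ is countable and $g$ is a Borel function coded in $V$.
- (F2) $r\restriction B$ avoids every small Borel subset of $R^B$ coded in $V[r\restriction S]$.
- (F3) Every small Borel set coded in $V[r\restriction(S\cup B)]$ is contained in the section $\tilde Y_{r\restriction B}$ of a small Borel set $\tilde Y\subseteq R^B\times R$ coded in $V[r\restriction S]$.

**Theorem 7.** *Assume $V\models CH$. In $V[r]$ we have $\mathsf{cov}(\mathcal I)=\mathsf{cof}(\mathcal I)=\omega_2$, and there are countably many partitions of $R$ into small sets such that each small set is covered by countably many of their pieces. Thus Theorem 5 consistently fails for point-countable families, both for $\mathcal M$ and for $\mathcal N$.*

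*Proof.* The values of the cardinals are well known. Work in $V[r]$. For $\alpha<\omega_2$ the model $V_\alpha=V[r\restriction\alpha]$ satisfies $CH$. Let $\langle W^\alpha_\xi : \xi<\omega_1\rangle$ list the small Borel sets coded in it.

For $A\subseteq\omega_2$ write $\sup^+A=\sup\{\beta+1 : \beta\in A\}$, and let $\bar A=\{\sup^+A' : A'\subseteq A\}$. If $A$ is countable, so is $\bar A$, because only initial segments $A'$ of $A$ need be considered.

For each real $x$ fix a countable $A_x\in V$ with $x\in V[r\restriction A_x]$, and put
$$\pi(x)=\{(\alpha,\xi) : \alpha\in\bar A_x\text{ and }\xi\text{ is least with }x\in W^\alpha_\xi\}.$$
This set is countable. It is nonempty, since $\{x\}$ is coded in $V_\alpha$ for $\alpha=\sup^+A_x$. Write $\pi(x)=\{\pi_k(x) : k\in\omega\}$, allowing repetitions. The $k$-th partition consists of the nonempty sets among
$$X^k_{\alpha,\xi}=\{x : \pi_k(x)=(\alpha,\xi)\}.$$
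These are small, because $X^k_{\alpha,\xi}\subseteq W^\alpha_\xi$.

Let $Y$ be a small Borel set, coded in $V[r\restriction B]$ with $B\in V$ countable. We claim that for each $\alpha<\omega_2$ there is $\xi_\alpha<\omega_1$ such that
$$x\in Y\ \text{ and }\ A_x\cap B\subseteq\alpha\quad\Longrightarrow\quad x\in W^\alpha_{\xi_\alpha}.\tag{1}$$
If $B\subseteq\alpha$, take $W^\alpha_{\xi_\alpha}=Y$. Otherwise let $B'=B\setminus\alpha$. By (F3) there is a small Borel set $\tilde Y\subseteq R^{B'}\times R$, coded in $V_\alpha$, with $Y\subseteq\tilde Y_{r\restriction B'}$. By Fubini's theorem and absoluteness there is $\xi_\alpha$ such that $\tilde Y^x=\{u : (u,x)\in\tilde Y\}$ is small for all $x\notin W^\alpha_{\xi_\alpha}$.

Suppose that $x\notin W^\alpha_{\xi_\alpha}$ and $A_x\cap B\subseteq\alpha$. Then $\tilde Y^x$ is a small Borel set coded in $V[r\restriction(\alpha\cup A_x)]$, and $\alpha\cup A_x$ is disjoint from $B'$. By (F2), $r\restriction B'\notin\tilde Y^x$, so $x\notin Y$. This proves (1).

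Finally let $x\in Y$, and put $\alpha=\sup^+(A_x\cap B)$. Then $\alpha\in\bar A_x\cap\bar B$, and (1) shows that $(\alpha,\xi)\in\pi(x)$ for some $\xi\le\xi_\alpha$. Therefore $Y$ is covered by the countably many sets $X^k_{\alpha,\xi}$ with $k\in\omega$, $\alpha\in\bar B$ and $\xi\le\xi_\alpha$. ∎

## 3. Families which only cover

We now drop condition (i)$_\kappa$. There are two obvious ways to obtain a partition satisfying (ii)$_\kappa$.

- If $\kappa>\mathsf{cov}(\mathcal I)$, disjointify a cover of $R$ by $\mathsf{cov}(\mathcal I)$ small sets.
- If $\kappa\ge\mathsf{cof}(\mathcal I)$, take a base $\langle B_i : i<\mathsf{cof}(\mathcal I)\rangle$ and use the nonempty sets among $B_i\setminus\bigcup_{j<i}B_j$. Each $B_i$ is covered by the pieces with index at most $i$.

For category no other $\kappa$ is possible.

**Theorem 8.** *The following are equivalent:*

- (a) *some partition of $R$ into meager sets satisfies* (ii)$_\kappa$;
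- (b) *some point-finite family of meager sets satisfies* (ii)$_\kappa$;
- (c) $\kappa>\mathsf{cov}(\mathcal M)$ *or* $\kappa\ge\mathsf{cof}(\mathcal M)$.

*Proof.* Only (b) $\Rightarrow$ (c) needs an argument. Let $\mathcal X$ be a family on $P$ as in (b), and assume that $\kappa\le\mathsf{cov}(\mathcal M)$ and $\kappa<\mathsf{cof}(\mathcal M)$.

A *brick* is a set of the form
$$Y=\{y\in R : \forall I\in\Pi\ (y\restriction I\ne z\restriction I)\},$$
where $z\in R$ and $\Pi$ is a partition of $\omega$ into finite intervals. Bricks are nonempty, closed and nowhere dense. Every meager set is contained in $Y^*$ for some brick $Y$ [BJ, Theorem 2.2.4].

Let $Q$ be the countable group of eventually zero reals. A *portion* of a brick $Y$ is a nonempty set $(Y+q)\cap U$ with $q\in Q$ and $U$ clopen. A brick has countably many portions. Since it is a product of finite sets, each portion $O$ satisfies $O^*=Y^*$.

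For every brick $Y$ choose $D_Y\in[\lambda]^{<\kappa}$ with $H(Y)\subseteq X[D_Y]$. Call $E\subseteq\lambda$ *blocking* if there is a family of at most $\kappa$ meager sets such that every brick $Y$ with $D_Y\cap E=\emptyset$ is contained in one of them.

There is no sequence of $\kappa$ pairwise disjoint blocking sets. Indeed, each $D_Y$ would miss one of its terms. We would get $\kappa$ meager sets $Z$ such that every brick is contained in one of them, and the sets $Z^*$ would form a base of $\mathcal M$. So a recursive choice of pairwise disjoint blocking sets of size at most $\kappa$ must stop before stage $\kappa$. Taking the union of the sets chosen, we obtain $D\in[\lambda]^{\le\kappa}$ such that no $E\in[\lambda\setminus D]^{\le\kappa}$ is blocking.

For $\gamma\in D$ cover $X_\gamma$ by closed nowhere dense sets $C_{\gamma,k}$, $k\in\omega$. Let $\mathcal C$ be the family of all these sets. We choose bricks $Y_n$ such that the sets $D_{Y_n}\setminus D$ are pairwise disjoint and, for every $n$,
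$$O_0\times\dots\times O_{n-1}\times U\not\subseteq C\tag{2}$$
whenever $C\in\mathcal C$, $O_m$ is a portion of $Y_m$ for $m<n$, and $U\subseteq P$ is nonempty and clopen.

For $n=0$ condition (2) holds because $C$ is nowhere dense. Suppose that $Y_0,\dots,Y_{n-1}$ have been chosen. For $C,O_0,\dots,O_{n-1},U$ as above, the set
$$K=\{x\in R : O_0\times\dots\times O_{n-1}\times\{x\}\times U\subseteq C\}$$
is closed, and by (2) it is nowhere dense. There are at most $\kappa$ such sets. As $E=(\bigcup_{m<n}D_{Y_m})\setminus D$ is not blocking, there is a brick $Y_n$ with $D_{Y_n}\cap E=\emptyset$ which is contained in none of the sets $K^*$. No portion of $Y_n$ is then contained in any $K$, which is (2) for $n+1$.

Give $Q$ the discrete topology, and consider the perfect Polish space $W=\prod_n(Q\times Y_n)$. The map
$$f(\langle(q_n,y_n) : n\in\omega\rangle)=\langle q_n+y_n : n\in\omega\rangle$$
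is continuous from $W$ onto $\prod_nY_n^*$. For $C\in\mathcal C$ the closed set $f^{-1}(C)$ is nowhere dense. Otherwise $C$ would contain a set $O_0\times\dots\times O_{n-1}\times\prod_{m\ge n}Y_m^*$, where the $O_m$ are portions. As $C$ is closed and each $Y_m^*$ is dense, $C$ would contain $O_0\times\dots\times O_{n-1}\times P$, contrary to (2).

Let $D'=D\cap\bigcup_nD_{Y_n}$. Miller proved that $\mathsf{cov}(\mathcal M)$ has uncountable cofinality [Mi 1], so $|D'|<\mathsf{cov}(\mathcal M)$. Hence the sets $f^{-1}(C_{\gamma,k})$ with $\gamma\in D'$ and $k\in\omega$ do not cover $W$. Thus $\prod_nY_n^*\not\subseteq X[D']$, contradicting Fact 2. ∎

In particular, unless $\mathsf{cov}(\mathcal M)=\mathsf{cof}(\mathcal M)$, every partition of the reals into meager sets has $\mathsf{cov}(\mathcal M)$ pieces which are all met by one meager set.

For measure we have the following bound. It is essentially contained in the proof of [Br, Theorem 5\*], and we give a short argument.

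**Proposition 9.** *If a partition of $R$ into null sets satisfies* (ii)$_\kappa$, *then $\kappa\ge\mathsf{cov}(\mathcal N)$.*

*Proof.* Assume $\kappa<\mathsf{cov}(\mathcal N)$, and move the partition to $R\times R$. For $x\in R$ choose $D_x\in[\lambda]^{<\kappa}$ with $(\{x\}\times R)\cup(R\times\{x\})\subseteq X[D_x]$. Now call $E$ blocking if $\{x : D_x\cap E=\emptyset\}$ is covered by $\kappa$ null sets. A sequence of $\kappa$ pairwise disjoint blocking sets would give $\mathsf{cov}(\mathcal N)\le\kappa$. So, as before, there is $D\in[\lambda]^{\le\kappa}$ such that no $E\in[\lambda\setminus D]^{\le\kappa}$ is blocking.

By Fubini's theorem we can choose $x$ such that the section $(X_\gamma)_x$ is null for all $\gamma\in D$. Since $D_x\setminus D$ is not blocking, there is $y\notin\bigcup_{\gamma\in D}(X_\gamma)_x$ with $D_x\cap D_y\subseteq D$. But the piece containing $(x,y)$ has its index in $D_x\cap D_y$, a contradiction. ∎

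In contrast to Theorem 8, this bound can be attained when $\mathsf{cov}(\mathcal N)<\mathsf{cof}(\mathcal N)$. We need a variant of the usual proof that Cohen forcing adds no random real.

**Lemma 10.** *Let $V_1$ be an extension of $V$ by any number of Cohen reals. In $V_1$, let $\nu$ be a Borel probability measure on $R$ and let $Y$ be a Borel set with $\mu(Y)=0$. Then there is a Borel set $Z$ coded in $V$ with $\mu(Z)=0$ and $\nu(Y\setminus Z)=0$.*

*Proof.* We may assume $\nu(Y)>0$. After restricting $\nu$ to $Y$ and normalizing, we may assume $\nu(Y)=1$. By regularity, for each $\varepsilon>0$ there is then a clopen set $K$ with $\mu(K)<\varepsilon$ and $\nu(K)>1-\varepsilon$.

The restriction of $\nu$ to the clopen sets is coded by a real, so it lies in an extension of $V$ by a countable poset. Choose a name $\dot\nu$ for it which is forced to have the property just stated. In $V$, let $\langle q_j : j\in\omega\rangle$ list each condition infinitely often. Choose $q_j'\le q_j$ and clopen sets $K_j$ such that
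$$\mu(K_j)<2^{-j}\qquad\text{and}\qquad q_j'\Vdash\dot\nu(K_j)>1-2^{-j}.$$
The set $Z=\bigcap_k\bigcup_{j\ge k}K_j$ is null and coded in $V$. For every $k$ the set $\{q_j' : j\ge k\}$ is dense. So $\nu(K_j)>1-2^{-j}$ for infinitely many $j$, and therefore $\nu(Z)=1$. ∎

**Theorem 11.** *It is consistent that $\mathsf{cov}(\mathcal N)=\omega_2$, $\mathsf{cof}(\mathcal N)=\omega_3$, and there is a partition of $R$ into null sets such that every null set meets at most $\omega_1$ pieces.*

*Proof.* Start with $V\models GCH$, and add $\omega_3$ Cohen reals to get $V_1$. Let $r$ be generic over $V_1$ for the measure algebra $\mathbb B_{\omega_2}$. We work in $V_1[r]$ and use (F1)–(F3) with $V_1$ as the ground model. By the ccc, the countable sets of coordinates occurring there may be enlarged to countable sets in $V$.

The measure algebra is ccc and $\omega^\omega$-bounding, so $\mathfrak d=2^\omega=\omega_3$. Hence $\mathsf{cof}(\mathcal N)=\omega_3$. By (F1) and (F2), $\mathsf{cov}(\mathcal N)\ge\omega_2$.

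For each countably infinite $B\subseteq\omega_2$ in $V$, let
$$\mathcal F_B=\{Z_{r\restriction B} : Z\subseteq R^B\times R\text{ is a Borel null set coded in }V\}.$$
By Fubini's theorem and (F2), $\mathcal F_B$ consists of null sets. Moreover $|\mathcal F_B|\le\omega_1$, and the union $\mathcal F$ of all the $\mathcal F_B$ has size at most $\omega_2$.

We claim that every null set $Y$ is covered by one of the families $\mathcal F_B$. Choose a countably infinite $B\in V$ and a Borel null set $\tilde Y\subseteq R^B\times R$ coded in $V_1$ with $Y\subseteq\tilde Y_{r\restriction B}$. Let $x\in Y$. Write $x=g(r\restriction A)$, where $A\supseteq B$ is countable and $g$ is a Borel function coded in $V_1$.

In $V_1$, let $\nu$ be the image of the product measure on $R^A$ under the map
$$e(u)=(u\restriction B,\,g(u)).$$
By Lemma 10 there is a Borel null set $Z\subseteq R^B\times R$ coded in $V$ with $\nu(\tilde Y\setminus Z)=0$. Thus $e^{-1}(\tilde Y\setminus Z)$ is a Borel null set coded in $V_1$, and $r\restriction A$ avoids it. Since $e(r\restriction A)=(r\restriction B,x)\in\tilde Y$, we conclude that $x\in Z_{r\restriction B}$. This proves the claim.

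In particular $\mathcal F$ covers $R$, so $\mathsf{cov}(\mathcal N)=\omega_2$. Enumerate $\mathcal F$ as $\langle F_i : i<\omega_2\rangle$, and take the nonempty sets among $F_i\setminus\bigcup_{j<i}F_j$. By the claim, every null set is contained in $\bigcup_{j<i}F_j$ for some $i<\omega_2$. It therefore meets at most $\omega_1$ pieces. ∎

One case remains open: does Proposition 9 hold for point-finite families? By Theorem 5 it does when $\kappa=\omega_1$, and whenever (i)$_\kappa$ is also assumed. We have not been able to decide it in general for $\kappa\ge\omega_2$.
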